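\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand\E{{\mathbf{E}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\N{{\mathbf{N}}}
\newcommand\X{{\mathcal{X}}}
\newcommand\g{{\mathbf{g}}}
\newcommand\eps{\varepsilon}
\newcommand\sgn{\operatorname{sgn}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}

\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Multiple ergodic averages and almost orthogonality]{Norm convergence of multiple ergodic averages by almost orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T_1,\ldots,T_l$ be commuting measure-preserving transformations of a probability space. Tao proved that the averages $\frac{1}{N}\sum_{n=0}^{N-1} f_1(T_1^n x)\cdots f_l(T_l^n x)$ converge in $L^2$ for all bounded $f_1,\ldots,f_l$. We give a proof that takes little more than a page. It shows by induction on $l$ that, when $|f_i|\leq 1$, the $L^1$ norms of any $K$ successive increments of these averages sum to at most $7K^{1-2^{-l}}$. The inductive step consists of a change of variables, taken from the work of Walsh, and one application of the Cauchy--Schwarz inequality. No structure theorem, extension of the system, compactness argument or earlier ergodic theorem is used.
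\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the following theorem of Tao \cite[Theorem 1.1]{tao}.

\begin{theorem}[Norm convergence]\label{main}
Let $(X,\X,\mu)$ be a probability space, let $l\geq 1$, and let $T_1,\ldots,T_l$ be commuting invertible measure-preserving transformations of $X$. If $f_1,\ldots,f_l\in L^\infty(X,\X,\mu)$, then the functions
$$ \frac{1}{N}\sum_{n=0}^{N-1} f_1(T_1^n x)\cdots f_l(T_l^n x) $$
converge in $L^2(X,\X,\mu)$ as $N\to\infty$.
\end{theorem}

For $l=1$ this is von Neumann's theorem. Before \cite{tao}, it had been proved for $l=2$ by Conze and Lesigne \cite{CL}, under extra ergodicity assumptions by Zhang \cite{zhang} and by Frantzikinakis and Kra \cite{FK}, and for powers of one transformation by Host and Kra \cite{HK} and by Ziegler \cite{ziegler}.

There are now several proofs of the general case. Tao's rests on a weak hypergraph regularity lemma and a finitary dominated convergence theorem, and Towsner \cite{towsner} gave an infinitary version of it. Austin \cite{austin} and Host \cite{host} construct extensions of the system which have simple characteristic factors. Walsh \cite{walsh} found a much shorter argument, which also covers polynomial sequences in nilpotent groups. It combines a Hahn--Banach decomposition with an induction on a metastability statement. His argument has been streamlined by Tao \cite{tao-blog} using nonstandard analysis, by Austin \cite{austin-couplings} using limits of couplings, and recently by Liu \cite{liu} using a Cauchy criterion for doubly indexed families.

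We shall obtain Theorem \ref{main} from an inequality that involves only finitely many of the averages.

\begin{definition}[Averaging notation]
We write $[N]:=\{0,\ldots,N-1\}$ and $\E_{n\in[N]}:=\frac1N\sum_{n\in[N]}$. The norm of $L^p(X,\X,\mu)$ is $\|\cdot\|_p$, and $\langle f,h\rangle:=\int_X fh\,d\mu$ for real $f,h$. A function is \emph{$1$-bounded} if it is measurable with values in $[-1,1]$. For a transformation $T$ we write $Tf:=f\circ T$, and we put
$$ A_N(f_1,\ldots,f_l):=\E_{n\in[N]}\prod_{i=1}^l T_i^n f_i. $$
When $l=0$ the product is empty and $A_N=1$.
\end{definition}

\begin{theorem}[Sublinear variation]\label{var}
Let $l\geq 0$, let $T_1,\ldots,T_l$ be commuting invertible measure-preserving transformations of a probability space, and let $f_1,\ldots,f_l$ be $1$-bounded. Then for all integers $K\geq 1$ and $1\leq N_0<N_1<\cdots<N_K$,
\begin{equation}\label{var-eq}
\sum_{k=1}^K \|A_{N_k}(f_1,\ldots,f_l)-A_{N_{k-1}}(f_1,\ldots,f_l)\|_1\leq 7K^{1-2^{-l}}.
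\end{equation}
\end{theorem}

The trivial bound is $2K$, and any bound of the form $o(K)$ would be enough for convergence.

\begin{remark}
Stronger estimates are known by harder methods. Bounds for the variation of $A_N$ in $L^2$ were proved in \cite{JOR} for $l=1$, in \cite{DKST} for $l=2$, and in \cite{DST} for $l=3$. Recently van Doorn, Durcik, Roos, Slav\'ikov\'a and Thiele \cite{vD} bounded the $r$-variation for all $l\geq 2$ and $r>2^{l-1}$, answering a question of Avigad and Rute \cite{AR}. Their proof is a long argument in multilinear harmonic analysis. By H\"older's inequality their theorem implies \eqref{var-eq} with another constant, so what is new in Theorem \ref{var} is its proof.
\end{remark}

The idea of that proof is as follows. By duality, the left side of \eqref{var-eq} equals $\langle f_l,u_1+\cdots+u_K\rangle$, where each $u_k$ is a bounded ``dual function'' attached to the scales $N_{k-1},N_k$. It is therefore enough that the $u_k$ be almost orthogonal on average. For $j<k$, the inner product $\langle u_j,u_k\rangle$ is controlled by the $j$-th increment of some averages with only $l-1$ transformations, and these averages do not depend on $j$. Summing over $j$ gives the left side of \eqref{var-eq} for $l-1$, which closes the induction.

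The closest earlier work is that of Walsh. The change of variables which removes one transformation (Lemma \ref{dual} below) is essentially the linear commuting case of \cite[Lemma 3.4]{walsh}. That lemma descends from the anti-uniform functions of \cite{tao}, and it appears in operator form in \cite[Lemma 3.1]{liu}. Expanding the square of a sum of dual vectors is the classical $TT^*$ method. Walsh, following Gowers \cite{gowers}, also expands such a square in proving his decomposition \cite[Proposition 2.3]{walsh}. Bounds that are sublinear in the number of scales, with the saving reduced to its square root at each step of an induction, occur in the work of Durcik, Kova\v{c} and Thiele \cite{DKT} on the simplex Hilbert transform, and again in \cite{vD}.

The simplification comes from applying Walsh's change of variables with \eqref{var-eq} as the induction hypothesis. The change of variables produces a family of lower order averages, indexed by a parameter $m$ whose range grows with the scale. It is not enough to know that each member of the family converges. This is why the earlier versions of the argument need iterated pigeonholing, an ultraproduct, or a weak limit of measures. An inequality such as \eqref{var-eq} can simply be averaged over $m$. It also removes the other main step of those arguments, the splitting of $f_l$ into structured and uniform parts. The whole induction takes place on the original space, with the original transformations and one fixed list of scales.

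Like Walsh's proof, ours does not identify the limit, and it says nothing about pointwise convergence.

\subsection{Organisation}
Section \ref{jump-sec} derives Theorem \ref{main} from Theorem \ref{var}. Section \ref{dual-sec} contains the only lemma, and Section \ref{induct-sec} carries out the induction. These three sections quote no result from the literature. The appendix, which is not needed for Theorem \ref{main}, extends Theorem \ref{var} to non-invertible transformations and to Walsh's nilpotent averages.

\section{Counting jumps}\label{jump-sec}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{var}]
By multilinearity we may take the $f_i$ to be $1$-bounded. Write $A_N:=A_N(f_1,\ldots,f_l)$. Let $\eps>0$, and suppose that the integers
$$ M_1<M_1'\leq M_2<M_2'\leq\cdots\leq M_J<M_J' $$
satisfy $\|A_{M_j'}-A_{M_j}\|_2\geq\eps$ for all $j$. Each of these differences is bounded by $2$, so it has $L^1$ norm at least $\eps^2/2$. Applying Theorem \ref{var} to the distinct integers in the list gives $J\eps^2/2\leq 7(2J)^{1-2^{-l}}$, and hence
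\begin{equation}\label{jumps}
J\leq (28/\eps^2)^{2^l}.
\end{equation}
If $(A_N)$ were not Cauchy in $L^2$, then for some $\eps>0$ there would be such lists of every length, contradicting \eqref{jumps}.
\end{proof}

\begin{remark}
The finitary theorem \cite[Theorem 1.6]{tao} also follows, with an explicit bound. Given $F:\N\to\N$, put $Q_1:=1$ and $Q_{j+1}:=\max(Q_j,F(Q_j))$. If $J>(28/\eps^2)^{2^l}$, then by \eqref{jumps} there is a $j\leq J$ such that $\|A_N-A_{N'}\|_2\leq\eps$ whenever $Q_j\leq N,N'\leq F(Q_j)$.
\end{remark}

\section{Dual functions}\label{dual-sec}

Fix $l\geq 1$ and $1$-bounded functions $f_1,\ldots,f_l$. Put $T:=T_l$ and $a_n:=\prod_{i<l}T_i^n f_i$. We regard the average as a linear operator $L_N$ acting on the last function, so that $A_N(f_1,\ldots,f_l)=L_Nf_l$. This operator and its adjoint on real $L^2$ are given by
$$ L_Nf=\E_{n\in[N]}\,a_n\,T^nf,\qquad L_N^*h=\E_{m\in[N]}\,T^{-m}(a_mh). $$
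If $h$ is $1$-bounded, then so is the dual function $L_N^*h$.

\begin{lemma}[A dual function removes one transformation]\label{dual}
Let $h$ be $1$-bounded and let $M\geq 1$. For $i<l$ and $m\in[M]$, define the $1$-bounded function $g_{i,m}:=f_i\cdot T^{-m}T_i^mf_i$. Then for all $N\geq 1$,
\begin{equation}\label{dual-eq}
L_NL_M^*h=\E_{m\in[M]}\,(T^{-m}h)\,A_N(g_{1,m},\ldots,g_{l-1,m})+R_N,
\end{equation}
where the errors satisfy $\|R_{N+1}-R_N\|_\infty\leq 3/M$.
\end{lemma}

\begin{proof}
For $n\geq 0$ we have
$$ T^nL_M^*h=\frac1M\sum_{m\in[M]}T^{n-m}(a_mh)=\frac1M\sum_{m\in[M]-n}T^{-m}(a_{m+n}h). $$
The sets $[M]-n$ and $[M]$ differ in at most $2n$ elements, and every summand is $1$-bounded. Hence
\begin{equation}\label{shift}
a_n\,T^nL_M^*h=\E_{m\in[M]}\,(T^{-m}h)\,a_n\,T^{-m}a_{m+n}+r_n,\qquad \|r_n\|_\infty\leq \frac{2n}{M}.
\end{equation}
Since the transformations commute,
$$ a_n\,T^{-m}a_{m+n}=\prod_{i<l}(T_i^nf_i)(T^{-m}T_i^{m+n}f_i)=\prod_{i<l}T_i^ng_{i,m}. $$
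Averaging \eqref{shift} over $n\in[N]$ thus gives \eqref{dual-eq} with $R_N:=\E_{n\in[N]}r_n$. Finally, $R_{N+1}-R_N=(r_N-R_N)/(N+1)$, while $\|r_N\|_\infty\leq 2N/M$ and $\|R_N\|_\infty\leq N/M$.
\end{proof}

\section{The induction}\label{induct-sec}

\begin{proof}[Proof of Theorem \ref{var}]
For $l=0$ the left side of \eqref{var-eq} vanishes. Let $l\geq 1$, and assume that the theorem holds for $l-1$, where the bound is $B:=7K^{1-2^{1-l}}$. Let $V$ be the left side of \eqref{var-eq}. In the notation of Section \ref{dual-sec}, put
$$ D_k:=L_{N_k}-L_{N_{k-1}},\qquad h_k:=\sgn(D_kf_l),\qquad u_k:=D_k^*h_k $$
for $1\leq k\leq K$. Then $|u_k|\leq 2$ and
$$ V=\sum_{k=1}^K\langle D_kf_l,h_k\rangle=\Big\langle f_l,\sum_{k=1}^K u_k\Big\rangle. $$
We also have $\langle u_j,u_k\rangle=\langle h_j,D_ju_k\rangle\leq\|D_ju_k\|_1$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
V^2\leq\Big\|\sum_{k=1}^K u_k\Big\|_2^2\leq 4K+2\sum_{k=1}^K\sum_{1\leq j<k}\|D_ju_k\|_1.
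\end{equation}

Fix $k$, and let $M$ be either $N_{k-1}$ or $N_k$. Apply Lemma \ref{dual} with $h=h_k$, and write $g_m:=(g_{1,m},\ldots,g_{l-1,m})$. As $|T^{-m}h_k|\leq 1$, subtracting the cases $N=N_j$ and $N=N_{j-1}$ of \eqref{dual-eq} yields
$$ \|D_jL_M^*h_k\|_1\leq\E_{m\in[M]}\|A_{N_j}(g_m)-A_{N_{j-1}}(g_m)\|_1+\frac{3(N_j-N_{j-1})}{M}. $$
Now sum over $1\leq j<k$. For each $m$, the norms on the right sum to at most $B$, by the induction hypothesis for $T_1,\ldots,T_{l-1}$. The last terms telescope to at most $3N_{k-1}/M\leq 3$. Since $u_k=L_{N_k}^*h_k-L_{N_{k-1}}^*h_k$, it follows that
$$ \sum_{1\leq j<k}\|D_ju_k\|_1\leq 2(B+3). $$
Inserting this in \eqref{cs} and using $K^{1-2^{1-l}}\geq 1$, we obtain
$$ V^2\leq 4K(B+4)\leq 44K^{2-2^{1-l}}\leq\big(7K^{1-2^{-l}}\big)^2. $$
This proves Theorem \ref{var}, and with it Theorem \ref{main}.
\end{proof}

\appendix

\section{Two extensions}

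Invertibility can be removed by Calder\'on's transference argument \cite{calderon}.

\begin{proposition}[Non-invertible transformations]
Theorems \ref{main} and \ref{var} hold for all commuting measure-preserving transformations $T_1,\ldots,T_l$ of a probability space.
\end{proposition}

\begin{proof}
By Section \ref{jump-sec} it suffices to prove \eqref{var-eq}, whose left side we again call $V$. Let $P>N_K$ and identify $[P]^l$ with $(\Z/P\Z)^l$. Give this group the uniform probability measure and the $l$ coordinate shifts, which are invertible. For $x\in X$ and $v\in[P]^l$, put $T^v:=T_1^{v_1}\cdots T_l^{v_l}$ and $F_{i,x}(v):=f_i(T^vx)$. If $v\in[P-N_K]^l$ and $N\leq N_K$, then
$$ A_N(F_{1,x},\ldots,F_{l,x})(v)=A_N(f_1,\ldots,f_l)(T^vx). $$
Apply Theorem \ref{var} to the $F_{i,x}$, keep only these values of $v$, and integrate in $x$. Each $T^v$ preserves $\mu$, so we get $(1-N_K/P)^l\,V\leq 7K^{1-2^{-l}}$. Let $P\to\infty$.
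\end{proof}

For the second extension we recall some definitions from \cite[Section 3]{walsh}. Let $G$ be a group of operators $f\mapsto f\circ S$, where the $S$ are invertible measure-preserving transformations of a probability space. A \emph{system} is a tuple $\g=(g_1,\ldots,g_l)$ of maps $\Z\to G$, and its averages are
$$ A_N^{\g}(f_1,\ldots,f_l):=\frac1N\sum_{n=1}^N\prod_{i=1}^l g_i(n)f_i. $$
Put $\langle g|g'\rangle_m(n):=g(n)g(n+m)^{-1}g'(n+m)$, and let $1_G$ denote the constant map equal to the identity. The \emph{reductions} of $\g$ are the systems
$$ \g_m^*:=\big(g_1,\ldots,g_{l-1},\langle g_l|1_G\rangle_m,\langle g_l|g_1\rangle_m,\ldots,\langle g_l|g_{l-1}\rangle_m\big),\qquad m\geq 1. $$
Two systems are \emph{equivalent} if they have the same set of entries. A system has \emph{complexity $0$} if it is equivalent to $(1_G)$. For $d\geq 1$, it has \emph{complexity at most $d$} if it is equivalent to a system whose reductions all have complexity at most $d-1$.

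\begin{proposition}[Systems of finite complexity]\label{nil}
If $\g$ has complexity at most $d$ and $f_1,\ldots,f_l$ are $1$-bounded, then for all $1\leq N_0<\cdots<N_K$,
$$ \sum_{k=1}^K\|A^{\g}_{N_k}(f_1,\ldots,f_l)-A^{\g}_{N_{k-1}}(f_1,\ldots,f_l)\|_1\leq 7K^{1-2^{-d}}. $$
\end{proposition}

\begin{proof}
We induct on $d$. For $d=0$ the averages do not depend on $N$. Let $d\geq 1$. Equivalent systems produce the same averages of $1$-bounded functions, since we can merge repeated entries by multiplying their functions, and can repeat an entry using the function $1$. So we may assume that every $\g_m^*$ has complexity at most $d-1$.

Put $a_n:=\prod_{i<l}g_i(n)f_i$ and $L_Nf:=\frac1N\sum_{n=1}^N a_n\,g_l(n)f$. For $1$-bounded $h$, the shift of the summation variable that gave \eqref{shift} now gives
$$ a_n\,g_l(n)L_M^*h=\frac1M\sum_{m=1}^M a_n\,g_l(n)g_l(n+m)^{-1}(a_{n+m}h)+r_n,\qquad\|r_n\|_\infty\leq\frac{2n}{M}. $$
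Averaging over $1\leq n\leq N$, we find that
$$ L_NL_M^*h=\frac1M\sum_{m=1}^M A_N^{\g_m^*}(f_1,\ldots,f_{l-1},h,f_1,\ldots,f_{l-1})+R_N, $$
where $R_N:=\frac1N\sum_{n=1}^N r_n$. Here $R_{N+1}-R_N=(r_{N+1}-R_N)/(N+1)$ is again bounded by $3/M$. The proof in Section \ref{induct-sec} now applies with this identity in place of \eqref{dual-eq} and with $B:=7K^{1-2^{1-d}}$.
\end{proof}

Walsh shows in \cite[Section 4]{walsh} that $\g$ has finite complexity whenever $G$ is nilpotent and each $g_i$ has the form $n\mapsto S_1^{p_1(n)}\cdots S_r^{p_r(n)}$, with $S_1,\ldots,S_r\in G$ and integer-valued polynomials $p_1,\ldots,p_r$. Given this algebraic fact, Proposition \ref{nil} and the argument of Section \ref{jump-sec} recover his convergence theorem \cite[Theorem 1.1]{walsh}. They also bound the number of $\eps$-jumps of these averages in $L^2$ by $(28/\eps^2)^{2^d}$. We have not found a bound of this kind for nilpotent averages in the literature.

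\end{document}
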